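\documentclass[11pt,a4paper]{amsart}

\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[utf8]{inputenc}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{theorem-definition}[theorem]{Theorem-Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\lam}{\lambda}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\J}{\mathcal{J}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\K}{\mathcal{K}}
\DeclareMathOperator{\Supp}{Supp}
\DeclareMathOperator{\Lip}{Lip}
\DeclareMathOperator{\dist}{dist}
\renewcommand{\epsilon}{\varepsilon}

\begin{document}

\title{A short proof of the equidistribution of weighted periodic graphs}
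\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bianchi and Br\'evard proved that, in a stable family of endomorphisms of $\P^k(\C)$, weighted graphs of repelling periodic points equidistribute towards the web of an equilibrium state. We give a short proof of this theorem. It uses neither Lyapunov exponents, nor Pesin theory, nor natural extensions: the contracting inverse branches come from Montel's theorem and a degree count.
\end{abstract}

\maketitle

\section{Introduction}

Let $M$ be a connected and simply connected complex manifold, and let $f(\lam,z)=(\lam,f_\lam(z))$ be a holomorphic self-map of $M\times\P^k$ such that all the $f_\lam$ have algebraic degree $d\ge 2$. We call $(M,f)$ a \emph{holomorphic family of endomorphisms of $\P^k$}. Each $f_\lam$ has a unique measure $\mu_\lam$ of maximal entropy $k\log d$. This measure does not charge pluripolar sets, and its support $J_\lam$ is totally invariant, see \cite{DS10}.

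For $k=1$, the theory of stability of such families goes back to \cite{Ly83a,MSS83,dM03}. Its extension to all dimensions, by Berteloot, Bianchi, and Dupont \cite{BBD18}, takes place in the space
\[
\J:=\{\gamma\colon M\to\P^k \text{ holomorphic} \;:\; \gamma(\lam)\in J_\lam \text{ for all } \lam\in M\},
\]
with the topology of local uniform convergence. Set $\F(\gamma)(\lam):=f_\lam(\gamma(\lam))$ and $p_\lam(\gamma):=\gamma(\lam)$. An $\F$-invariant probability measure on $\J$ with compact support is called a \emph{web}. For the following statement, see \cite{BBD18} and \cite[Sections 2 and 4]{BB26}.

\begin{theorem-definition}\label{t:stable}
The family $(M,f)$ is \emph{stable} if $\lam\mapsto\int\log|\operatorname{Jac} f_\lam|\,d\mu_\lam$ is pluriharmonic. A stable family has an \emph{equilibrium web}, that is, a web $\M_0$ with $(p_\lam)_*\M_0=\mu_\lam$ for all $\lam\in M$.
\end{theorem-definition}

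Now fix $\lam_0\in M$ and a continuous function $\phi\colon\P^k\to\R$, and write $S_n\phi:=\sum_{j=0}^{n-1}\phi\circ f_{\lam_0}^j$. The supremum of $h_\nu+\int\phi\,d\nu$ over the $f_{\lam_0}$-invariant probability measures $\nu$, where $h_\nu$ is the entropy, is the \emph{pressure} $P(\phi)$. A measure attaining it is an \emph{equilibrium state}. We work under two hypotheses:

\medskip\noindent
{\bf (A)} \quad the local degrees satisfy $\max_{a\in\P^k}\deg(f_{\lam_0}^n,a)=e^{o(n)}$;

\medskip\noindent
{\bf (B)} \quad $\Omega(\phi):=\max\phi-\min\phi<\log d$, and there are $q>2$ and $C_\phi>0$ such that
\[
|\phi(a)-\phi(b)|\le C_\phi\,(1+|\log\dist(a,b)|)^{-q}\qquad\text{for all } a\neq b \text{ in } \P^k.
\]

\noindent
Then $\phi$ has a unique equilibrium state $\mu_\phi$ \cite{UZ13,BD23}. There is also a unique web $\M_{\lam_0,\mu_\phi}$ whose image by $p_{\lam_0}$ is $\mu_\phi$ \cite{BR24,BrR24}; we will recover this fact in Section \ref{ss:lift}.

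The purpose of this note is to give a simple proof of the main theorem of Bianchi and Br\'evard \cite{BiBr23}. As in their paper, a point is \emph{$n$-periodic} if it is fixed by the $n$-th iterate.

\begin{theorem}\label{t:main}
Let $(M,f)$ be stable, and let $f_{\lam_0}$ and $\phi$ satisfy {\bf (A)} and {\bf (B)}. There are finite sets $\mathcal P_{\phi,n}\subset\J$, $n\ge1$, such that $\gamma(\lam)$ is a repelling $n$-periodic point of $f_\lam$ for all $\gamma\in\mathcal P_{\phi,n}$ and all $\lam\in M$, and
\[
\lim_{n\to\infty}e^{-nP(\phi)}\sum_{\gamma\in\mathcal P_{\phi,n}}e^{S_n\phi(\gamma(\lam_0))}\,\delta_\gamma=\M_{\lam_0,\mu_\phi}.
\]
The set $\mathcal P_{\phi,n}$ is non-empty whenever $J_{\lam_0}$ contains a repelling $n$-periodic point, which is the case for all large $n$.
\end{theorem}

\begin{remark}
In \cite{BiBr23} the sets $\mathcal P_{\phi,n}$ depend on a given $M'\Subset M$, and the points are required to be repelling only over $M'$. The sets above serve for all $M'$ at once. Non-emptiness is stated there for every $n$, but our proviso on small periods is necessary. Indeed, the constant family $z\mapsto z+1/z$ is stable. It satisfies {\bf (A)}, as no orbit meets the critical set $\{\pm1\}$ twice. Its only fixed point is parabolic.
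\end{remark}

The proof in \cite{BiBr23} transposes to $(\J,\F)$ the argument of Bianchi and Dinh for a single map \cite[Section 4]{BD23}. Recent work opens a shorter route. Berteloot and Buff \cite{BB26} showed that in a stable family all repelling cycles of the Julia set move holomorphically. Bianchi, Ji, and Xie \cite{BJX26} deduced this from the mere existence of an equilibrium web, by means of a uniqueness criterion for graphs. These results reduce Theorem \ref{t:main} to the case of a single map, but they leave the long part of the argument untouched. That part needs the positivity of the Lyapunov exponents of $\mu_\phi$ \cite{dT08}, estimates of Pesin type for inverse branches \cite{BrD99,BDM08}, the disintegration of the natural extension, a composition of two families of branches, and a sequence of nested partitions.

Section \ref{s:branches} replaces all of this by one elementary construction. We pull back a ball step by step, and discard the branches which meet the critical values \emph{or a fine grid of hyperplanes}. The remaining branches contract by Montel's theorem, and a degree count shows that the discarded ones have small total weight. Moreover, the preimages of each discarded point equidistribute. The loss is therefore spread proportionally over the Julia set, and periodic points are obtained from a single return to the ball.

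Discarding branches is a classical device \cite{Ly83b,BrD01}, used with weights in \cite{UZ13}. Counting them on shrinking balls by Lelong's inequality follows Guedj \cite[Section 3.2]{G06}, and producing periodic points from returning branches follows \cite{Ly83b,BrD99}. What we add is the grid, the exact computation of the distribution of the remaining branches, and a direct selection of the periodic points. Section \ref{s:proof} passes from one map to the family. Its two lemmas are due to \cite{BJX26} and \cite{BB26}, and we prove them in full. Apart from classical facts, we thus rely only on Theorem-Definition \ref{t:stable} and on the construction of $\mu_\phi$ recalled in Section \ref{ss:transfer}. Both are also starting points of \cite{BiBr23}.

\section{Inverse branches and periodic points of a single map}\label{s:branches}

In this section $f$ and $J$ stand for $f_{\lam_0}$ and $J_{\lam_0}$. Subtracting a constant from $\phi$, we assume from now on that $P(\phi)=0$.

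\subsection{The transfer operator}\label{ss:transfer}

Set $\Lambda u(z):=\sum_{f(x)=z}e^{\phi(x)}u(x)$, where preimages are counted with multiplicity. By \cite[Theorem 1.1 and the reformulation following it]{BD23}, there are a probability measure $m$ with support $J$ and a continuous function $\rho>0$ on $\P^k$ such that $\mu_\phi=\rho m$, this measure is ergodic, and
\begin{equation}\label{e:PF}
\Lambda^nu\to\langle m,u\rangle\,\rho\quad\text{uniformly, for every } u\in\mathcal C^0(\P^k).
\end{equation}
We take nothing else from \cite{BD23}, in particular nothing about periodic points. By \eqref{e:PF}, we have $\langle m,\Lambda u\rangle=\langle m,u\rangle$ for continuous $u$, hence for bounded Borel $u$.

Testing the pressure on $\mu_{\lam_0}$ gives $k\log d+\min\phi\le 0$. Therefore
\begin{equation}\label{e:weight}
e^{S_n\phi}\le\kappa^n d^{-(k-1)n},\qquad\text{where }\kappa:=e^{\Omega(\phi)}/d<1.
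\end{equation}

\begin{lemma}\label{l:hypersurface}
Every hypersurface $H\subset\P^k$ satisfies $m(H)=0$.
\end{lemma}

\begin{proof}
Given $z\in\P^k$, take a line $\ell$ through $z$ which is not contained in $f^n(H)$. The set $H\cap f^{-n}(\ell)$ is finite and is cut out on $H$ by $k-1$ equations of degree $d^n$. By B\'ezout's theorem, $z$ thus has at most $d^{(k-1)n}\deg H$ distinct preimages in $H$. By \eqref{e:weight} and {\bf (A)},
\[
m(H)=\langle m,\Lambda^n\mathbf 1_H\rangle\le\kappa^n\deg H\,\max_a\deg(f^n,a)\to0.\qedhere
\]
\end{proof}

Let $R_n$ be the finite set of repelling $n$-periodic points in $J$, and set
\[
\nu_n:=\sum_{x\in R_n}e^{S_n\phi(x)}\delta_x,
\qquad
E:=\big\{x\in J \;:\; \liminf_{n\to\infty}\|(Df^n_x)^{-1}\|=0\big\},
\]
where the norm is $+\infty$ if $Df^n_x$ is not invertible. The Borel set $E$ does not depend on $\phi$ and contains every $R_n$. By the chain rule, $x\in E$ if and only if $f(x)\in E$ and $x$ is not critical. The goal of this section is the next statement.

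\begin{proposition}\label{p:single}
\leavevmode
\begin{enumerate}
\item We have $\mu_\phi(E)=1$.
\item There are sets $P_n\subset R_n$, non-empty whenever $R_n$ is, such that $\nu_n|_{P_n}\to\mu_\phi$.
\end{enumerate}
\end{proposition}

\subsection{Construction of contracting inverse branches}

We use the Fubini--Study metric on $\P^k$. Balls $B(a,s)$ are Euclidean balls in an affine chart.

\begin{lemma}\label{l:grid}
There is a constant $C=C(k)$ with the following property. For each $0<\delta\le1$ there is a hypersurface $G_\delta\subset\P^k$ of degree at most $C\delta^{-2}$ such that every holomorphic map $g\colon B(a,s)\to\P^k\setminus G_\delta$ satisfies $\|Dg_a\|\le C\delta/s$.
\end{lemma}

\begin{proof}
Let $G_\delta$ be the union of the hyperplanes $\{z_i=cz_j\}$, where $i\ne j$, $c\in\delta\,\Z[\sqrt{-1}]$, and $|c|\le3$. They number $O(\delta^{-2})$ and include the coordinate hyperplanes. Choose a homogeneous coordinate $z_j$ of maximal modulus at $g(a)$. For $i\neq j$, the function $g_i:=(z_i/z_j)\circ g$ is holomorphic and $|g_i(a)|\le1$. Take a lattice point $c$ with $|g_i(a)-c|\le\delta$. Then $g_i$ omits $c$ and $c+\delta$. So $(g_i-c)/\delta$ omits $0$ and $1$, and has modulus at most $1$ at $a$. By Montel's theorem, applied on each complex line through $a$, its differential at $a$ is bounded by a universal constant times $1/s$.
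\end{proof}

Let $V$ be the hypersurface of critical values of $f$, and set
\[
\tau:=\kappa^{1/(2k+3)}<1,\qquad H_n:=V\cup G_{\tau^{2n}},\qquad Y:=\bigcup_{n\ge0}f^n(H_n).
\]
Then $\deg H_n=O(\tau^{-4n})$, and $\mu_\phi(Y)=0$ by Lemma \ref{l:hypersurface}.

An \emph{inverse branch of order $n$} on a ball is a holomorphic map $g$ from this ball to $\P^k$ with $f^n\circ g=\mathrm{id}$. It is a biholomorphism onto its image. Distinct branches of the same order on the same ball have disjoint images, because the set where two of them agree is open and closed.

\begin{lemma}\label{l:branches}
Let $y\in\P^k\setminus Y$ and $\epsilon>0$. On every sufficiently small ball $B$ centered at $y$, there are families $\G_n$ of inverse branches of order $n$ such that
\begin{enumerate}
\item[(i)] $\sup_{g\in\G_n}\sup_{B}\|Dg\|\to0$ as $n\to\infty$;
\item[(ii)] $|S_n\phi(g(z))-S_n\phi(g(y))|\le\epsilon$ for all $n$, all $g\in\G_n$, and all $z\in B$;
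\item[(iii)] the measures $\alpha_n:=\sum_{g\in\G_n}e^{S_n\phi(g(y))}\delta_{g(y)}$ converge to $c\,m$, for some constant $c\ge e^{-\epsilon}\sup_B\rho$.
\end{enumerate}
\end{lemma}

\begin{proof}
Take $r>0$, to be fixed below, and set $B_n:=B(y,r(1+\tau^n))$. We define by induction some inverse branches of order $n$ on $B_n$, called \emph{candidates}. The only candidate of order $0$ is the identity. A candidate $g$ of order $n$ is \emph{discarded} if $g(B_{n+1})$ meets $H_n$. The other candidates form the family $\G_n$. For $g\in\G_n$, the set $g(B_{n+1})$ avoids $V$, so there are $d^k$ holomorphic maps $g'$ on $B_{n+1}$ with $f\circ g'=g$. These maps are the candidates of order $n+1$.

For $a\in B(y,r)$ we have $B(a,r\tau^{n+1})\subset B_{n+1}$. With $L:=C/(r\tau)$, Lemma \ref{l:grid} gives
\begin{equation}\label{e:contraction}
\|Dg\|\le L\tau^n\quad\text{on } B(y,r),\quad\text{for all } g\in\G_n.
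\end{equation}
This proves (i).

\medskip

We now bound the number $N_n$ of discarded candidates of order $n$. Recall two consequences of Lelong's monotonicity formula, for the suitably normalized $(2k-2)$-dimensional volume (the counting measure if $k=1$). In a ball of radius $s$, an analytic hypersurface through the center has volume at least $s^{2k-2}$, and an effective algebraic divisor $\Delta$ has volume at most $s^{2k-2}\deg\Delta$.

The divisor $\Delta_n:=(f^n)_*[H_n]$ has degree $d^{(k-1)n}\deg H_n$. As the candidates $g$ of order $n$ have disjoint images, we have $\sum_g[g^{-1}(H_n)]\le\Delta_n$ on $B_n$. If $g$ is discarded, then $g^{-1}(H_n)$ contains a point of $B_{n+1}$, and the ball of radius $r\tau^n(1-\tau)$ about this point lies in $B_n\subset B(y,2r)$. Comparing volumes, we get
\[
N_n\,\big(r\tau^n(1-\tau)\big)^{2k-2}\le(2r)^{2k-2}\,d^{(k-1)n}\deg H_n.
\]
Define $\beta_n$ like $\alpha_n$, but summing over the discarded candidates of order $n$. By \eqref{e:weight}, its mass satisfies
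\[
\|\beta_n\|\le C'\tau^{-(2k+2)n}\kappa^n=C'\tau^n,
\]
where $C'$ is independent of $n$ and of $r$. For each fixed $n$, we also have $\beta_n=0$ when $r$ is small, since $y\notin f^n(H_n)$. Hence $\sum_n\|\beta_n\|\to0$ as $r\to0$.

\medskip

By construction, $\alpha_0+\beta_0=\delta_y$ and $\alpha_{n+1}+\beta_{n+1}=\Lambda^*\alpha_n$. For every continuous $u$, \eqref{e:PF} and dominated convergence give
\[
\langle\alpha_n,u\rangle=\Lambda^nu(y)-\sum_{j=0}^n\langle\beta_j,\Lambda^{n-j}u\rangle
\;\longrightarrow\; c\,\langle m,u\rangle,
\qquad c:=\rho(y)-\sum_{j\ge0}\langle\beta_j,\rho\rangle.
\]
Fix $r$ so small that $c>e^{-\epsilon}\rho(y)$. As $\rho$ is continuous, (iii) holds for $B=B(y,t)$ and all small $t<r$.

\medskip

Finally, if $g\in\G_n$ and $1\le j\le n$, then $f^{n-j}\circ g$ is the restriction of an element of $\G_j$. When $Lt<1$, \eqref{e:contraction} and {\bf (B)} bound the difference in (ii) by $C_\phi\sum_{j\ge1}|\log(Lt\tau^j)|^{-q}$. Since $q>1$, this sum is finite and tends to $0$ with $t$.
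\end{proof}

\subsection{Selection of the periodic points}

\begin{proof}[Proof of Proposition \ref{p:single}]
Fix $0<\epsilon<1/2$ and $y\in J\setminus Y$, and take $B$, $\G_n$, $\alpha_n$, and $c$ from Lemma \ref{l:branches}.

\medskip

(1) Set $W_n:=\bigcup_{g\in\G_n}g(B)$. By (ii) and (iii),
\[
m(W_n)=\langle m,\Lambda^n\mathbf 1_{W_n}\rangle\ge e^{-\epsilon}\|\alpha_n\|\,m(B)\;\longrightarrow\; e^{-\epsilon}c\,m(B)>0.
\]
So the points of $J$ which lie in infinitely many $W_n$ form a set of positive measure. By (i), they belong to $E$. Since $f(E)\subset E$ and $\mu_\phi=\rho m$ is ergodic, $\mu_\phi(E)=1$.

\medskip

(2) We first show that
\begin{equation}\label{e:lower}
\liminf_{n\to\infty}\nu_n(U)\ge e^{-2\epsilon}\mu_\phi(U)\quad\text{for every open set } U\subset B.
\end{equation}
Take an open set $U'\Subset U$. By (i), for $n$ large, each $g\in\G_n$ with $g(y)\in U'$ is a strict contraction of $B$ into a compact subset of $U$. It has a fixed point $x_g=\lim_j g^j(y)\in U$, which is a repelling fixed point of $f^n$. This point lies in $J$, because $J$ is closed, totally invariant, and contains $y$. Distinct branches give distinct points $x_g$, so (ii) yields $\nu_n(U)\ge e^{-\epsilon}\alpha_n(U')$. By (iii),
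\[
\liminf_{n\to\infty}\nu_n(U)\ge e^{-\epsilon}c\,m(U')\ge e^{-2\epsilon}\mu_\phi(U').
\]
Letting $U'$ increase to $U$ proves \eqref{e:lower}.

For each $y\in J\setminus Y$, choose the ball $B$ with diameter at most $\epsilon$ and with $\mu_\phi(\partial B)=0$. Finitely many of these balls cover a set of measure larger than $1-\epsilon$. Remove from each of them the closures of the previous ones. We obtain disjoint open sets $U_1,\dots,U_l$ of diameter at most $\epsilon$, each satisfying the inequality in \eqref{e:lower}, with $\sum_i\mu_\phi(U_i)>1-\epsilon$.

The atoms of $\nu_n$ have mass at most $\kappa^n$. Adding points one at a time, we can thus choose $Q_n\subset R_n\cap\bigcup_iU_i$ such that
\[
\nu_n(Q_n\cap U_i)\to e^{-2\epsilon}\mu_\phi(U_i)\quad\text{for every } i.
\]
In particular, $Q_n\neq\emptyset$ for large $n$. Weak convergence of finite positive measures on $\P^k$ is metrized by
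\[
\dist_*(\nu,\nu'):=\sup\{|\langle\nu-\nu',u\rangle| \;:\; |u|\le1,\ \Lip(u)\le1\}.
\]
Set $\mu':=e^{-2\epsilon}\mu_\phi|_{\bigcup_iU_i}$. Since each such $u$ oscillates by at most $\epsilon$ on each $U_i$, we have $\limsup_n\dist_*(\nu_n|_{Q_n},\mu')\le\epsilon$. As $\|\mu_\phi-\mu'\|\le3\epsilon$, it follows that
\[
\limsup_{n\to\infty}\dist_*(\nu_n|_{Q_n},\mu_\phi)\le4\epsilon.
\]
Now let $P_n$ minimize $\dist_*(\nu_n|_{P},\mu_\phi)$ among the non-empty subsets $P$ of $R_n$, with $P_n:=\emptyset$ if $R_n=\emptyset$. These sets satisfy the last inequality and do not depend on $\epsilon$. Hence $\nu_n|_{P_n}\to\mu_\phi$.
\end{proof}

\section{Proof of Theorem \ref{t:main}}\label{s:proof}

We return to the stable family $(M,f)$. The sets $E$, $R_n$, $P_n$ and the measures $\nu_n$ are those attached to $f_{\lam_0}$ in Section \ref{s:branches}.

\subsection{Graphs through the points of $E$ and associated webs}\label{ss:lift}

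The following lemma and its proof come from \cite[Proposition 3.1]{BJX26}.

\begin{lemma}\label{l:unique}
Let $\K\subset\J$ be compact with $\F(\K)\subset\K$. For each $x\in E$, at most one $\gamma\in\K$ satisfies $\gamma(\lam_0)=x$.
\end{lemma}

\begin{proof}
Suppose that two distinct elements $\gamma,\gamma'$ do. Restrict them to a small holomorphic disc through $\lam_0$ on which they differ, with a coordinate $t$ vanishing at $\lam_0$. At each point of $\P^k$, use an affine chart centered at that point and obtained from the standard chart by a unitary transformation. We have $\gamma'(t)-\gamma(t)=t^pv+O(t^{p+1})$ for some $p\ge1$ and $v\ne0$. For each $n$, Taylor's formula gives
\[
\F^n(\gamma')(t)-\F^n(\gamma)(t)=t^p\,(Df^n_{\lam_0})_xv+O(t^{p+1}).
\]
Since $\K$ is equicontinuous, there is $\eta>0$ such that every $\sigma\in\K$ maps $\{|t|\le\eta\}$ into the unit ball of the chart centered at $\sigma(\lam_0)$. Cauchy's inequality then gives $\|(Df^n_{\lam_0})_xv\|\le2\eta^{-p}$ for all $n$. As $x\in E$, this forces $v=0$, a contradiction.
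\end{proof}

Let $\M_0$ be an equilibrium web and set $\K_0:=\Supp\M_0$. Like the support of any web, $\K_0$ is compact and forward invariant. Moreover, $p_{\lam_0}(\K_0)=J_{\lam_0}$. By Lemma \ref{l:unique}, each $x\in E$ is the value at $\lam_0$ of exactly one element $h(x)\in\K_0$. Uniqueness gives $\F\circ h=h\circ f_{\lam_0}$. It also shows that $h\colon E\to\K_0$ is continuous: if $x_j\to x$ in $E$, every cluster value of $h(x_j)$ takes the value $x$ at $\lam_0$.

Since $\mu_\phi(E)=1$, the measure $h_*\mu_\phi$ is a web which projects to $\mu_\phi$. Conversely, let $\M$ be a positive measure carried by a compact forward invariant set $\K\subset\J$. Then
\begin{equation}\label{e:unique-lift}
(p_{\lam_0})_*\M=\mu_\phi\quad\Longrightarrow\quad\M=h_*\mu_\phi.
\end{equation}
Indeed, $\M$-almost every $\gamma$ satisfies $\gamma(\lam_0)\in E$, and so $\gamma=h(\gamma(\lam_0))$ by Lemma \ref{l:unique} applied to $\K\cup\K_0$. In particular, the web $\M_{\lam_0,\mu_\phi}$ exists, is unique, and equals $h_*\mu_\phi$. The same argument for a constant weight gives $\mu_{\lam_0}(E)=1$ and $\M_0=h_*\mu_{\lam_0}$.

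\subsection{Persistence of repelling points}

The next lemma is contained in \cite[Theorem 1.1]{BJX26}. The argument with unstable manifolds is that of \cite[Section 3]{BB26}; we only shorten the choice of the parameter $\lam_1$.

\begin{lemma}\label{l:repelling}
Let $x\in R_n$ and $\sigma:=h(x)$. Then $\sigma(\lam)$ is a repelling $n$-periodic point of $f_\lam$ for every $\lam\in M$.
\end{lemma}

\begin{proof}
We have $\F^n(\sigma)=h(f^n_{\lam_0}(x))=\sigma$. Let $A(\lam)$ be the differential of $f^n_\lam$ at $\sigma(\lam)$, and let $w_1,\dots,w_k$ be its eigenvalues. It suffices to show that $\min_i|w_i|\ge1$ on $M$. Indeed, the spectral radius of $A(\lam)^{-1}$ is then plurisubharmonic, at most $1$ on $M$, and less than $1$ at $\lam_0$. By the maximum principle, it is less than $1$ everywhere.

Suppose that the open set $\{\min_i|w_i|<1\}$ is non-empty. The function
\[
\det A\cdot\det(I-A\otimes\overline{A})=\prod_iw_i\,\prod_{i,j}(1-w_i\overline{w}_j)
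\]
is real analytic on $M$ and non-zero at $\lam_0$. So it is non-zero at some $\lam_1$ in that open set. Then $A(\lam_1)$ is invertible, has no eigenvalue of modulus $1$, and has one of modulus less than $1$. By the unstable manifold theorem, there is a local complex submanifold $W$ of dimension less than $k$ which contains all but finitely many terms of every backward orbit of $f^n_{\lam_1}$ converging to $\sigma(\lam_1)$. The set $Z:=\bigcup_{j\ge0}f^{nj}_{\lam_1}(W)$ is pluripolar, so $\mu_{\lam_1}(Z)=0$.

Let $g\colon D\to D$ be the local inverse of $f^n_{\lam_0}$ fixing $x$, on a neighbourhood $D$ of $x$ where $g^j\to x$. For $z\in D\cap E$, the points $g^j(z)$ belong to $E$, hence $h(g^j(z))\to\sigma$. Evaluating at $\lam_1$, we get a backward orbit of $h(z)(\lam_1)$ which converges to $\sigma(\lam_1)$. Thus $h(z)(\lam_1)\in Z$. Since $\mu_{\lam_1}=(p_{\lam_1})_*\M_0=(p_{\lam_1}\circ h)_*\mu_{\lam_0}$ and $x\in J_{\lam_0}$, we obtain
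\[
\mu_{\lam_1}(Z)\ge\mu_{\lam_0}(D\cap E)=\mu_{\lam_0}(D)>0,
\]
a contradiction.
\end{proof}

\subsection{Equidistribution of the repelling graphs}

\begin{proof}[End of the proof of Theorem \ref{t:main}]
Set $\mathcal P_{\phi,n}:=h(P_n)$. By Proposition \ref{p:single}, this set is non-empty whenever $R_n$ is, and this happens for all large $n$. By Lemma \ref{l:repelling}, its elements are $n$-periodic and repelling over all of $M$. As $P(\phi)=0$, the measures in the statement are
\[
\M_n:=h_*(\nu_n|_{P_n}),\qquad n\geq 1.
\]
They are carried by the compact set $\K_0$, and $(p_{\lam_0})_*\M_n=\nu_n|_{P_n}\to\mu_\phi$. So their masses are bounded and each of their cluster values projects to $\mu_\phi$. By \eqref{e:unique-lift}, the only cluster value is $h_*\mu_\phi=\M_{\lam_0,\mu_\phi}$. Hence $\M_n\to\M_{\lam_0,\mu_\phi}$.
\end{proof}

\end{document}
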